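# A short proof of the unit root formula for toric exponential sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adolphson and Sperber proved that the unique $p$-adic unit root of an arbitrary exponential sum on a torus is a product of special values of a ratio of $A$-hypergeometric series. We deduce their theorem, including the analytic continuation of the ratio, from one elementary identity between constant terms of Laurent polynomials. The proof uses no Banach spaces, Fredholm determinants, duality, fixed point theorems or Newton polytopes.

## 1. Introduction

### The theorem

Let $p$ be any prime and let $\mathcal O$ be the ring of integers of $\mathbb C_p$. Fix $\pi\in\mathcal O$ with $\pi^{p-1}=-p$, and let $\zeta$ be the $p$-th root of unity with $\zeta\equiv1+\pi\pmod{\pi^2}$.

Write $\langle P\rangle$ for the constant term of $P$ with respect to $X=(X_1,\dots,X_n)$. For any finite set $A\subset\mathbb Z^n$, put
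$$
f_\Lambda(X)=\sum_{a\in A}\Lambda_aX^a,\qquad
F_0(\Lambda)=\langle\exp f_\Lambda(X)\rangle
=\sum_{\substack{\nu\in\mathbb Z_{\ge0}^A\\ \sum\nu_aa=0}}\ \prod_{a\in A}\frac{\Lambda_a^{\nu_a}}{\nu_a!},\qquad
\mathcal F(\Lambda)=\frac{F_0(\pi\Lambda)}{F_0(\pi\Lambda^p)}.
$$

Let $\bar\lambda\in(\mathbb F_{p^e})^A$ be arbitrary, with Teichmüller lift $\lambda$. Writing $\operatorname{Tr}$ for the trace to $\mathbb F_p$, put
$$
S_l=\sum_{\bar x\in(\mathbb F_{p^{el}}^\times)^n}\zeta^{\operatorname{Tr}f_{\bar\lambda}(\bar x)},\qquad
L(T)=\exp\Big(\sum_{l\ge1}S_l\frac{T^l}{l}\Big).
$$

**Theorem** (Adolphson–Sperber [1, Theorem 1.3]).

(a) *The series $\mathcal F(\Lambda)$ converges on the closed unit polydisc $|\Lambda_a|\le1$.*

(b) *The number*
$$u=\mathcal F(\lambda)\,\mathcal F(\lambda^p)\cdots\mathcal F(\lambda^{p^{e-1}})$$
*is a $p$-adic unit and a simple reciprocal zero of $L(T)^{(-1)^{n+1}}$. Every other reciprocal zero or pole of $L(T)$ has absolute value less than $1$.*

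In the notation of [1], $\mathbb F_{p^e}=\mathbb F_q(\bar\lambda)$ and $e=\epsilon d(\bar\lambda)$. The additive character is the one attached to $\pi$, namely $\zeta^{\operatorname{Tr}}$, as in the trace formula of [1]. This loses nothing: every nontrivial additive character has the form $y\mapsto\zeta^{\operatorname{Tr}(cy)}$, and is covered by applying the theorem to $c\bar\lambda$.

### Previous work

The formula is due to Dwork [6] for Kloosterman sums, to Sperber [11] for hyperkloosterman sums, and to Adolphson and Sperber [1] in general.

The proof in [1] builds Banach spaces weighted by the Newton polytope. It shows that a normalised dual Frobenius operator is a contraction and identifies its fixed point. It then reaches $L(T)$ through the Dwork trace formula and Serre's duality theory for completely continuous operators.

I know of no simpler proof in the literature, and later work uses the same tools. Haessig and Sperber [8] and Yang and Zhang [12] prove analogues for unit root $L$-functions. The latter replace the polytope weight by a norm, but keep the Banach spaces, the trace formula and the dual theory. The recent preprint [13] quotes the formula from [1]. Adolphson, Sperber and Zhang [2] use the contraction argument in their formulas for the hyperkloosterman eigenvalues.

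There is also an elementary theory of Dwork's congruences [5] for the constant terms of *powers* of a Laurent polynomial whose Newton polytope has the origin as its only interior lattice point. It is due to Samol and van Straten [10] and Mellit and Vlasenko [9]. These papers do not treat exponential sums. I take from [9] the idea of factoring constant terms as in (3) below, and congruence (1) has the shape of Dwork's.

### What is new

The new contribution is the proof. We establish one identity (§2) and apply it twice (§3). For each $N$, and for all large $s$ and $l$, the two applications give
$$
\mathcal F(\Lambda)\,G_s(\Lambda^p)\equiv G_{s+1}(\Lambda)\pmod{\pi^N},\tag{1}
$$
$$
S_l\equiv(-1)^nu^l\pmod{\pi^N}.\tag{2}
$$
Here $G_s$ is an explicit constant term, which is a polynomial modulo $\pi^N$. Part (a) follows from (1), and part (b) from (2).

### Background

We use two classical facts, both of which are also used in [1].

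**(D) Dwork's splitting function** [4, §4]. The series $\exp(\pi t)$ and $\theta(t)=\exp(\pi(t-t^p))$ lie in $1+\pi t\,\mathcal O[[t]]$, and the coefficients of $\theta$ tend to $0$. If $t$ is the Teichmüller lift of $\bar t\in\mathbb F_{p^s}$, then
$$\theta(t)\,\theta(t^p)\cdots\theta(t^{p^{s-1}})=\zeta^{\operatorname{Tr}\bar t}.$$

**(R) Rationality** [3, 7]. The series $L(T)$ is a rational function.

The standard proof of (D) is recalled in the appendix. No rate of decay for the coefficients of $\theta$ is needed. Fact (R) is presupposed by the statement of (b), and plays no part in the proofs of (a), (1) or (2).

Congruences between series are coefficientwise. Note that a power series over $\mathcal O$ converges on the closed unit polydisc if and only if it is a polynomial modulo $\pi^N$ for every $N$.

## 2. An identity for constant terms

For $m\in\mathbb Z^n$ put $|m|=\max_i|m_i|$. A Laurent polynomial has *degree at most $d$* if all its exponents satisfy $|m|\le d$. If $U$ has degree less than $b$ and all exponents of $V$ lie in $b\mathbb Z^n$, then
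$$
\langle UV\rangle=\langle U\rangle\langle V\rangle,\tag{3}
$$
because an exponent of $U$ and an exponent of $V$ can cancel only if both are zero.

**Lemma.** *Let $R$ be a commutative ring and let $\pi\in R$ satisfy $\pi^N=0$. Let $d,r,s$ be positive integers with $p^r>d$ and $s\ge Nr$. Suppose that $g,h_0,\dots,h_{s-1}\in R[X^{\pm1}]$ have degree at most $d$, and that all exponents of $Q\in R[X^{\pm1}]$ lie in $p^s\mathbb Z^n$. Put*
$$W=\prod_{i=0}^{s-1}\big(1+\pi h_i(X^{p^i})\big).$$
*Then*
$$\langle gWQ\rangle\,\langle W\rangle=\langle gW\rangle\,\langle WQ\rangle .$$

*Proof.* Group the factors of $W$ into consecutive blocks of length $r$, and replace $\pi$ in the $j$-th block by an indeterminate $z_j$. That is, put
$$
\widetilde W=\prod_{i=0}^{s-1}\big(1+z_{\lfloor i/r\rfloor}\,h_i(X^{p^i})\big),\qquad
D=\langle g\widetilde WQ\rangle\langle\widetilde W\rangle-\langle g\widetilde W\rangle\langle\widetilde WQ\rangle\in R[z_0,z_1,\dots].
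$$

Fix $j$ with $0\le j<N$ and set $z_j=0$. This deletes the $j$-th block. So $\widetilde W$ becomes $UV$, where $U$ is the product of the factors with $i<jr$ and $V$ is the product of those with $i\ge(j+1)r$. Both $U$ and $gU$ have degree at most
$$d+d\sum_{0\le i<jr}p^i\ \le\ d\,p^{jr}\ <\ p^{(j+1)r}.$$
All exponents of $V$ and of $VQ$ lie in $p^{(j+1)r}\mathbb Z^n$, since $s\ge(j+1)r$. By (3), both terms of $D$ become $\langle gU\rangle\langle U\rangle\langle V\rangle\langle VQ\rangle$, and $D$ vanishes.

Hence every monomial of $D$ is divisible by each of $z_0,\dots,z_{N-1}$. Setting all the $z_j$ equal to $\pi$ therefore turns $D$ into a multiple of $\pi^N=0$. ∎

Marking factors by variables in this way is a device familiar from the theory of cumulants and cluster expansions.

## 3. Proof of the theorem

We work in $\mathcal O[X^{\pm1}][[\Lambda]]$. Let $\sigma$ denote the substitution $(\Lambda,X)\mapsto(\Lambda^p,X^p)$, which commutes with $\langle\,\cdot\,\rangle$. Put
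$$
E=\exp(\pi f_\Lambda(X)),\qquad W_s=E/E^{\sigma^s},\qquad G=\langle E\rangle,\qquad G_s=\langle W_s\rangle .
$$
Then
$$
\mathcal F=G/G^\sigma,\qquad W_1=\prod_{a\in A}\theta(\Lambda_aX^a),\qquad W_s=\prod_{i=0}^{s-1}W_1^{\sigma^i}.
$$
By (D), all these series have integral coefficients, equal $1$ at $\Lambda=0$, and are congruent to $1$ modulo $\pi$.

Fix $N\ge1$. Since the coefficients of $\theta$ tend to $0$, there is a polynomial $h\in\mathcal O[\Lambda][X^{\pm1}]$ with
$$W_1\equiv1+\pi h(\Lambda,X)\pmod{\pi^N}.$$
In particular, every $W_s$ and every $G_s$ has only finitely many terms modulo $\pi^N$. Let $d\ge1$ bound the degree of $h$ in $X$, and choose $r$ with $p^r>d$.

### Step 1. Analytic continuation

Let $s\ge Nr$, and take
$$g=W_1,\qquad W=W_s^\sigma,\qquad Q=E^{\sigma^{s+1}}.$$
Then $gWQ=E$, $gW=W_{s+1}$ and $WQ=E^\sigma$.

For any $M\ge1$, let $R$ be the quotient of $(\mathcal O/\pi^N)[\Lambda]$ by the monomials of degree $M$. Over $R$, the series $g$, $W$ and $Q$ are Laurent polynomials in $X$. The Lemma applies with $s+1$ in place of $s$, with $h_0=0$, and with $h_i=h(\Lambda^{p^i},X)$ for $1\le i\le s$. As $M$ is arbitrary, we obtain
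$$G\cdot G_s^\sigma\equiv G_{s+1}\cdot G^\sigma\pmod{\pi^N}.$$
Dividing by $G^\sigma$, which is a unit of $\mathcal O[[\Lambda]]$, gives (1) for all $s\ge Nr$.

Modulo $\pi^N$ we have $G_s^\sigma\equiv1-\pi P$ for a polynomial $P$, so (1) gives
$$\mathcal F\equiv G_{s+1}\sum_{j=0}^{N-1}(\pi P)^j\pmod{\pi^N}.$$
Thus $\mathcal F$ is a polynomial modulo $\pi^N$. Since $N$ was arbitrary, this proves (a). It follows that $u$ is defined, and $u\equiv1\pmod\pi$ because $\mathcal F\equiv1\pmod\pi$.

### Step 2. The exponential sums

Let $s=el\ge Nr$, so that $\lambda^{p^s}=\lambda$. In this step all equalities are in $R=\mathcal O/\pi^N$ or in $R[X^{\pm1}]$. Write
$$
W(X)=W_s(\lambda,X)=\prod_{i=0}^{s-1}\big(1+\pi h(\lambda^{p^i},X^{p^i})\big)=\sum_{m\in\mathbb Z^n}c_mX^m .
$$
This Laurent polynomial has degree at most $d(p^s-1)$, and $c_0=G_s(\lambda)$ is a unit.

If $x$ is the Teichmüller lift of $\bar x\in(\mathbb F_{p^s}^\times)^n$, then $W(x)=\zeta^{\operatorname{Tr}f_{\bar\lambda}(\bar x)}$, by (D) applied to each $t=\lambda_ax^a$. The sum of $x^m$ over these $x$ is $(p^s-1)^n$ if $m\in(p^s-1)\mathbb Z^n$, and $0$ otherwise. Also $p^s=0$ in $R$, since $s\ge N$. Therefore
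$$
(-1)^nS_l=\sum_m c_{(p^s-1)m}.\tag{4}
$$

Next, for every $m\in\mathbb Z^n$,
$$
c_{(p^s-1)m}\;c_0=c_{-m}\;c_{p^sm}.\tag{5}
$$
For $|m|\le d$, this is the Lemma with $g=X^m$ and $Q=X^{-p^sm}$. For $|m|>d$, both $c_{(p^s-1)m}$ and $c_{p^sm}$ vanish by the degree bound.

Sum (5) over $m$. Using (4), and then $\lambda^{p^s}=\lambda$, we get
$$
(-1)^nS_l\;c_0=\big\langle W(X)\,W(X^{p^s})\big\rangle=G_{2s}(\lambda).
$$
On the other hand, (1) with the indices $2s-1,2s-2,\dots,s$ in turn gives
$$
G_{2s}(\lambda)=\mathcal F(\lambda)\,G_{2s-1}(\lambda^p)=\dots=\Big(\prod_{i=0}^{s-1}\mathcal F(\lambda^{p^i})\Big)G_s(\lambda^{p^s})=u^l\,c_0 .
$$
Cancelling the unit $c_0$ proves (2) whenever $el\ge Nr$.

### Step 3. The unit root

By (R) we may write
$$
L(T)^{(-1)^{n+1}}=(1-uT)\prod_{j=1}^J(1-\alpha_jT)^{k_j},
$$
with $J\ge0$, distinct $\alpha_j\in\mathbb C_p^\times$ and nonzero integers $k_j$. (At this stage some $\alpha_j$ might equal $u$.) Taking logarithms gives
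$$\sum_{j=1}^Jk_j\alpha_j^l=(-1)^nS_l-u^l .$$
By (2), the right side tends to $0$ as $l\to\infty$.

The values of this sum at $l,l+1,\dots,l+J-1$ are obtained from the vector $(k_j\alpha_j^l)_j$ by applying the invertible Vandermonde matrix $(\alpha_j^i)_{0\le i<J,\,1\le j\le J}$, which does not depend on $l$. Hence $k_j\alpha_j^l\to0$, so $|\alpha_j|<1$ for every $j$. Since $|u|=1$, this proves (b). ∎

**Remark.** The Lemma also gives the other continuation results of [1] (Corollaries 2.17 and 2.18). For $v\in\mathbb Z^n$, let $F_v(\Lambda)$ be the coefficient of $X^v$ in $\exp f_\Lambda(X)$. Choose $d\ge|v|$ and argue as in Step 1 with $g=X^{-v}$, $W=W_s$ and $Q=E^{\sigma^s}$. This gives
$$F_v(\pi\Lambda)\,G_s\equiv\langle X^{-v}W_s\rangle\,G\pmod{\pi^N}.$$
So $F_v(\pi\Lambda)/F_0(\pi\Lambda)$ converges on the closed unit polydisc, and by (a) so does $F_v(\pi\Lambda)/F_0(\pi\Lambda^p)$.

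## Appendix: the classical proof of (D)

For $k\ge1$ we have $\operatorname{ord}_p k!\le(k-1)/(p-1)$, so $\pi^k/k!\in\pi\mathcal O$. Hence $\exp(\pi t)$ and $\theta(t)$ lie in $1+\pi t\,\mathcal O[[t]]$.

The Artin–Hasse series $\mathrm{AH}(t)=\exp\big(\sum_{i\ge0}t^{p^i}/p^i\big)$ has coefficients in $\mathbb Z_p$. Since $\pi^p/p=-\pi$,
$$
\theta(t)=\mathrm{AH}(\pi t)\prod_{i\ge2}\exp(-\pi\gamma_it^{p^i}),\qquad
\gamma_i=\frac{\pi^{p^i-1}}{p^i}=\pm p^{\,1+p+\dots+p^{i-1}-i}.
$$
Here $p\mid\gamma_i$ and $\gamma_i\to0$. So modulo any $\pi^N$, each factor is a polynomial and almost all factors equal $1$. Thus the coefficients of $\theta$ tend to $0$. The same formula shows that $\theta(1)\equiv1+\pi\pmod{\pi^2}$.

For $b\in\mathbb Z_p$, the series $\eta_b(y)=\exp(pb\pi y)\exp(-pb\pi y^p)$ is a product of two series that converge at $y=1$, and $\eta_b(1)=1$. Since $\theta^p=\eta_1$, we get $\theta(1)^p=1$, so $\theta(1)=\zeta$.

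Finally, let $t^{p^s}=t$. Then $\tau=\sum_{i=0}^{s-1}t^{p^i}$ lies in $\mathbb Z_p$ and reduces to $\operatorname{Tr}\bar t$. Write $\tau=c+pb$ with $c\in\{0,\dots,p-1\}$ and $b\in\mathbb Z_p$. As formal series in $y$,
$$\prod_{i=0}^{s-1}\theta(t^{p^i}y)=\exp\big(\pi\tau(y-y^p)\big)=\theta(y)^c\,\eta_b(y).$$
Evaluating the outer expressions at $y=1$ gives $\prod_{i=0}^{s-1}\theta(t^{p^i})=\zeta^c=\zeta^{\operatorname{Tr}\bar t}$. ∎
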